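\documentclass[10pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\B}{\mathcal B}
\newcommand{\Or}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Neumann Systems on Stiefel Varieties.\\ Frequencies and Non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fedorov and Jovanovi\'c proved that the Neumann systems on the Stiefel variety
$V_{n,r}$ whose potential matrix has simple spectrum are non-commutatively
integrable, with isotropic tori of dimension $\delta=r(n-r)+[r^2/4]$. Under the
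same hypotheses we prove that almost all of these tori satisfy both the
Kolmogorov and the isoenergetic non-degeneracy conditions. Hence almost every
trajectory is dense in its torus, the number $\delta$ cannot be lowered, and
there are no first integrals independent of the known ones.

The result extends to kinetic energies of Manakov type, to the Neumann system on
Grassmannians and to almost all reduced systems of each orbit type, to the free
$n$-dimensional rigid body, and to the Manakov geodesic flows on $V_{n,r}$ with
$n\ge 2r$. As a consequence, most tori of these reduced systems survive small
perturbations.
\end{abstract}

\tableofcontents

\section{Introduction}

The orthonormal $r$-frames of $\R^n$, written as $n\times r$ matrices $X$ with
$X^TX={\bf I}_r$, form the Stiefel variety $V_{n,r}$. A Neumann system on
$V_{n,r}$, $r<n$, describes the motion in the potential
$$
\tfrac12\tr(X^TAX),\qquad A=\diag(a_1,\dots,a_n).
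$$
Its kinetic energy is taken from a one-parameter family of invariant metrics
$ds^2_\kappa$, which contains the Euclidean and the normal metric. The case $r=1$
is the classical Neumann problem on the sphere (see \cite{Mo}).

A Lax matrix for $r>1$ is due to Reyman and Semenov-Tian-Shansky \cite{RS}.
Fedorov and Jovanovi\'c \cite[Theorem 6.1]{FJ} proved that, for distinct $a_i$,
these systems are integrable in the non-commutative sense, with generic tori of
dimension
\begin{equation}\label{delta}
\delta=r(n-r)+\frac12\Big(\frac{r(r-1)}2+\Big[\frac r2\Big]\Big)
=r(n-r)+\Big[\frac{r^2}4\Big].
\end{equation}
They later described the complexified tori by means of affine Prym varieties
\cite{FJ2}.

These results bound the dimension of a trajectory closure from above. They do not
exclude identical resonances between the frequencies, or further integrals, and
they do not tell whether KAM theory applies. All three questions are answered once
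the frequency map is known to be non-degenerate. For $r=1$, Kn\"orrer \cite{Kn}
established Kolmogorov's condition near hyperbolic singular fibres (see also the
discussion in \cite{DH}), and Horozov \cite{Ho} verified it for the spherical
pendulum. Zung \cite{Zu} extended Kn\"orrer's criterion to hyperbolic
singularities of any corank. Such criteria require non-zero normal exponents, and
they reach only the families of tori adjacent to the singular fibre. For the
Neumann systems on $V_{n,r}$ with $r\ge2$ we know of no earlier proof of
non-degeneracy, or of the absence of identical resonances.

Our main result (Theorem \ref{MAIN}) is that, for all $r<n$, all metrics
$ds^2_\kappa$ and all $A$ with simple spectrum, almost every torus in the whole
phase space is non-degenerate in both the Kolmogorov and the isoenergetic sense.
Thus \eqref{delta} is the exact dimension of almost every trajectory closure.

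In Sections 3 and 4 we describe the family of spectral curves and express the
action variables as periods. This follows the usual pattern of finite-gap theory
\cite{VN, RS}, but we give proofs, because the actions of the $SO(r)$-symmetry have
to be included. The family contains a nodal curve with rational components; for
the general relation between nodal curves and singular points of integrable
systems see \cite{Iz}.

Section 5 contains the proof. As in \cite{Kn, Zu}, we use the logarithmic
asymptotics of the actions near a singular fibre. Two further arguments are
needed. A monodromy argument, based on Deligne's semisimplicity theorem \cite{De},
continues the actions of \emph{any} real family of tori to functions with these
asymptotics. The cross-ratios of the nodes then compensate for the vanishing of
some normal frequencies, which occurs for $r\ge3$.

Section 6 treats the reduced systems, the free rigid body, the Manakov geodesic
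flows and small perturbations.

\section{The Neumann Systems and their Lax Flows}

\paragraph{Momentum mappings.}
As in \cite{FJ}, points of $T^*V_{n,r}$ are pairs $(X,P)$ with $X^TX={\bf I}_r$ and
$X^TP+P^TX=0$. We also allow $r=n$, and then keep only the component $SO(n)$. Put
$$
\Phi=PX^T-XP^T,\qquad \Psi=X^TP-P^TX,\qquad \Pi=XX^T .
$$
Here $\Phi$ and $\Psi$ are the momenta of the left $SO(n)$-action and of the free
right $SO(r)$-action, for the scalar product
$\langle\xi,\eta\rangle=-\frac12\tr(\xi\eta)$. They satisfy
\begin{equation}\label{blocks}
\Pi\Phi\Pi=X\Psi X^T,\qquad ({\bf I}_n-\Pi)\Phi({\bf I}_n-\Pi)=0 .
\end{equation}
Let $E_1,\dots,E_n$ be the standard basis. Over $X_0=(E_1\cdots E_r)$ we have
$$
\Phi=\begin{pmatrix}\Psi&-Z^T\\ Z&0\end{pmatrix},
$$
and $\Psi\in so(r)$, $Z\in M_{n-r,r}(\R)$ are free coordinates in the cotangent
space.

\paragraph{The Hamiltonians.}
Let $a_1<\dots<a_n$, let $B=\diag(b_1,\dots,b_n)$, and define the Manakov operator
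by $(\mathbb A\Phi)_{ij}=\frac{b_i-b_j}{a_i-a_j}\Phi_{ij}$. We consider
\begin{equation}\label{H}
H=\frac12\langle\mathbb A\Phi,\Phi\rangle+\frac\kappa2\langle\Psi,\Psi\rangle
+\frac12\tr(X^TBX).
\end{equation}
Throughout we assume that \emph{the kinetic energy is positive definite and, if
$r=n$, that $\mathbb A$ is not a scalar operator}. The Neumann systems of
\cite{FJ} are the case $r<n$, $B=A$, $\kappa>-1$. The normal metric has $\kappa=0$
and the Euclidean one $\kappa=-1/2$.

We write the Lax matrix of \cite{RS, FJ} and its characteristic polynomial as
$$
L(u)=A+\ii u\Phi+u^2\Pi,\qquad Q(u,y)=\det(y{\bf I}_n-L(u)).
$$
The matrix $L(u)$ is Hermitian for real $u$, and $L(-u)=L(u)^T$. So $Q$ is real and
even in $u$, and $Q(0,y)=\prod(y-a_i)$. By second order perturbation theory, the
root of $Q$ near $a_i$ is $a_i+F_iu^2+O(u^4)$, where
$$
F_i=\Pi_{ii}+\sum_{j\ne i}\frac{\Phi_{ij}^2}{a_i-a_j}.
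$$
Hence the $F_i$ are linear in the coefficients of $Q$, and
\begin{equation}\label{HF}
H=\frac12\sum_i b_iF_i+\frac\kappa2\langle\Psi,\Psi\rangle .
\end{equation}
The function $\sum a_iF_i$ is proper, so the level sets of $Q$ are compact.

\paragraph{Non-degeneracy.}
Recall Nekhoroshev's theorem \cite{Ne}. Suppose that a symplectic manifold of
dimension $2e$ carries $2e-d$ independent functions, the first $d$ of which commute
with all of them. Then a compact connected component of a common level set is an
isotropic $d$-torus. Near it there are action variables $I_1,\dots,I_d$: these are
independent functions of the first $d$ integrals, and their $2\pi$-periodic flows
define a free torus action. A Hamiltonian $H(I)$ moves linearly on the tori, with
frequencies $H_I=\partial H/\partial I$. We call a torus \emph{non-degenerate} if
\begin{equation}\label{dets}
\det H_{II}\ne0\qquad\text{and}\qquad
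\det\begin{pmatrix}H_{II}&H_I\\ H_I^T&0\end{pmatrix}\ne0 .
\end{equation}
These are the Kolmogorov and the isoenergetic conditions. Both are invariant under
real or complex affine changes of $I$.

\begin{thm}\label{MAIN}
For every Hamiltonian \eqref{H}, and in particular for every Neumann system with
distinct $a_i$, there is an invariant open set of full measure in $T^*V_{n,r}$ on
which the connected components of the level sets of $(Q,\Psi)$ are non-degenerate
isotropic tori of dimension $\delta$. Almost every trajectory is dense in such a
torus.
\end{thm}

The proof is completed in Section 5. Since the tori with dense trajectories fill a
dense set, we get at once

\begin{cor}
Every continuous first integral is constant on each of these tori. The maximal
number of functionally independent $C^1$ integrals is $2\dim V_{n,r}-\delta$, and
no open set is foliated by invariant tori of dimension less than $\delta$.
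\end{cor}

\paragraph{The Lax flows.}
For a real polynomial $\phi(u,y)$ in $u^{-2}$ and $y$, set
$$
F_\phi=\frac12\Res_{u=0}\tr\phi(u,L(u))\frac{du}u,\qquad
G=\frac{\partial\phi}{\partial y}(u,L(u))=\sum_kG_ku^k,
$$
$$
M(u)=-\ii\sum_{k\le-1}G_ku^{k+1}.
$$
The $F_\phi$ are $SO(r)$-invariant and generate the same algebra as the
coefficients of $Q$.

\begin{lem}\label{LAX}
The Hamiltonian flow of $F_\phi$ satisfies
\begin{equation}\label{lax}
\dot L=[M,L],\qquad \dot X=M(\infty)X .
\end{equation}
In particular, the functions $F_\phi$ commute.
\end{lem}

\noindent{\it Proof.}
The matrix $S=M(\infty)=-\ii G_{-1}$ is real and skew-symmetric, $T=G_{-2}$ is real
and symmetric, and
$dF_\phi=\langle S,d\Phi\rangle+\frac12\tr(T\,d\Pi)$. The first term generates the
rotation by $S$, and the second acts as the potential $\frac12\tr(X^TTX)$. Thus
$$
\dot X=SX,\qquad\dot\Pi=[S,\Pi],\qquad\dot\Phi=[S,\Phi]+[\Pi,T].
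$$
On the other hand, $[M,L]$ has degree at most $2$ in $u$. It equals
$[M+\ii uG,L]$, so it contains only positive powers of $u$. Its two coefficients
are $[S,\Pi]$ and $\ii[S,\Phi]-\ii[T,\Pi]$, which are those of $\dot L$.
\hfill$\Box$

\section{The Spectral Curves}

\paragraph{A reducible curve.}
An adjoint orbit $\Or\subset so(r)$ contains a matrix
$$
\Psi_0=\sum_{k=1}^m\pm\psi_k\,E_{2k-1}\wedge E_{2k},\qquad
\psi_1\ge\dots\ge\psi_m>0,\quad 0\le 2m\le r .
$$
The reduced space $\mathcal U_\Or=\Psi^{-1}(\Or)/SO(r)$ has dimension $2N$, where
$$
N=r(n-r)+\tfrac12\dim\Or .
$$
We suppose that $N\ge1$. By a \emph{stratum} we mean the set of all
$\psi=(\psi_1,\dots,\psi_m)$ with a given $m$ and a given pattern of equalities
among the $\psi_k$. In the \emph{principal} stratum $m=[r/2]$ and the $\psi_k$ are
distinct; there $N+m=\delta$.

At the point $X=X_0$, $\Psi=\Psi_0$, $Z=0$ the Lax matrix is block diagonal. With
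$x=y-u^2$, its characteristic polynomial is
\begin{equation}\label{Qpsi}
Q_\psi=\prod_{k\le m}\big((x-a_{2k-1})(x-a_{2k})-\psi_k^2u^2\big)
\prod_{2m<i\le r}(x-a_i)\prod_{j>r}(y-a_j).
\end{equation}
Denote the factors, and the curves they define in $\C^2$, by $D_1,\dots,D_{n-m}$.
We call the three kinds \emph{conics}, \emph{$x$-lines} and \emph{$y$-lines}. Each
is smooth, rational and invariant under $\sigma(u,y)=(-u,y)$. As a rational
coordinate take $\zeta=u$ on a line and $\zeta=\psi_ku/(x-a_{2k-1})$ on the $k$-th
conic. In both cases $\sigma^*\zeta=-\zeta$.

For $\alpha\ne\beta$ put $d_{\alpha\beta}=0$ if $D_\alpha,D_\beta$ are lines of the
same kind. Put $d_{\alpha\beta}=2$ if they are a conic and a $y$-line, or two
conics with different $\psi_k$. Put $d_{\alpha\beta}=1$ otherwise.

\begin{lem}\label{NODES}
All common points of $D_\alpha$ and $D_\beta$ in $\C^2$ are real and transversal
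and have $u\ne0$. Exactly $d_{\alpha\beta}$ of them have $u>0$, and these have
different $x$-coordinates. Moreover $\sum_{\alpha<\beta}d_{\alpha\beta}=N$.
\end{lem}

\noindent{\it Proof.}
In the coordinates $(x,u^2)$ a $y$-line is the graph of $a_j-x$. The $k$-th conic
is the graph of $(x-a_{2k-1})(x-a_{2k})/\psi_k^2$, which is positive for real $x$
outside $\Delta_k=[a_{2k-1},a_{2k}]$. All these functions are positive at $x=a_i$,
$2m<i\le r$, which settles the $x$-lines.

The difference between the functions of the $k$-th conic and of a $y$-line is a
convex quadratic, negative on $\Delta_k$. So it has two simple real roots outside
$\Delta_k$. For conics $k<l$ the difference has degree $d_{kl}$, is negative on
$\Delta_k$ and is positive on $\Delta_l$. So its roots are real and simple, they
lie outside $\Delta_k$, and one of them lies between the two segments.

Each $y$-line contributes $r$ to the sum. The other pairs contribute
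$\frac12\dim\Or$, because $\ad_{\Psi_0}$ has rank $2d_{\alpha\beta}$ on the
$(\alpha,\beta)$ block of $so(r)$ and vanishes on the diagonal blocks.
\hfill$\Box$

\paragraph{Admissible orbits.}
We call $\psi$, and the orbit $\Or$, \emph{admissible} if two conditions hold. The
first is
\begin{description}
\item{(A1)} no three components of \eqref{Qpsi} have a common point.
\end{description}
The curve $Q_\psi=0$ then has $2N$ nodes $z_j,\sigma z_j$, where $u(z_j)>0$ and
$j=1,\dots,N$. For $j\ne k$ let
$$
\chi_{jk}=\prod\left|\frac{\zeta(z_j)-\zeta(z_k)}{\zeta(z_j)+\zeta(z_k)}\right| ,
$$
the product being over the components that contain both nodes (an empty product
equals $1$). The second condition is
\begin{description}
\item{(A2)} the graph on $\{1,\dots,N\}$ in which $j,k$ are adjacent when
$\chi_{jk}\ne1$ is connected.
\end{description}

\begin{lem}\label{ADM}
In every stratum the admissible $\psi$ form an open set of full measure. The zero
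orbit is admissible for all $r<n$. If $r=2$ and $n\ge4$, every orbit is admissible.
\end{lem}

\noindent{\it Proof.}
Suppose that three components meet. Lines of the same kind are disjoint, so one of
the three is a conic, and the cases $m=0$ and $r=2$ cannot occur. If some conic of
the triple has a parameter $\psi_k$ not shared by another one, then $\psi_k$ is
determined by an intersection point of the other two components. This confines
$\psi$ to a null set. Otherwise all conics of the triple have the same parameter,
and there are at least two of them. Two such conics meet at a value of $x$ which
lies between their segments and does not depend on $\psi$. Hence the third
component is neither a conic nor an $x$-line. For a $y$-line, the equation
$u^2=a_j-x$ determines the parameter. So (A1) holds almost everywhere.

Assume (A1). If $z_j$ and $z_k$ share exactly one component, then $\chi_{jk}\ne1$,
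since the values of $\zeta$ at nodes are real, finite and non-zero. If they share
two components and a third one exists, then both are adjacent to a node at which
one of the two meets another component. As the curve is connected, (A2) follows,
unless there are just two components and $N=2$.

This leaves $(n,r,m)=(3,2,1)$, and $(4,4,2)$ with $\psi_1>\psi_2$. Let
$\psi_m\to0$. The two nodes tend to the points $x=a_{2m-1}$ and $x=a_{2m}$ of the
other component, whose factor in $\chi_{12}$ therefore has a limit different from
$1$. On the $m$-th conic, $\zeta^2=(x-a_{2m})/(x-a_{2m-1})$ tends to $\infty$ and to
$0$, so its factor tends to $1$. Thus the real-analytic function $\chi_{12}$ is not
identically $1$. Finally, both conditions are open within a stratum.
\hfill$\Box$

\paragraph{The families of curves.}
Let $R_1,\dots,R_N$ be the polynomials
$$
u^2x^s\,\frac{Q_\psi}{D_\alpha D_\beta},\qquad\alpha<\beta,\quad
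0\le s<d_{\alpha\beta},
$$
and put $Q_{\psi,c}=Q_\psi+\sum c_jR_j$ for $c\in\C^N$. The $R_j$ are even in $u$
and have degree less than $n$ in $y$. Under (A1) the matrix $(R_j(z_k))$ is
invertible: it is block diagonal, and up to non-zero factors its blocks are
Vandermonde matrices. We use two kinds of parameter spaces $\B$, with points
$p=(\psi,c)$.
\begin{description}
\item{(I)} $\B=\{\psi\}\times\C^N$, where $\psi$ is fixed and admissible. In this
case $\psi$ is to be omitted from all lists of coordinates.
\item{(II)} $\B=\mathcal S\times\C^N$. Here $\mathcal S\subset\C^m$ is the Zariski
open set on which the $\psi_k^2$ are distinct and non-zero and the $R_j$ are
linearly independent.
\end{description}

Let $q_1,\dots,q_n$ be the polynomials $u^2\pm\psi_ku$, then $u^2$ taken $r-2m$
times, then $0$ taken $n-r$ times. Near $u=\infty$ the roots of $Q_\psi$ are
$y_l=q_l+w_l+O(1/u)$. The constants $w_l$ are the numbers $(a_{2k-1}+a_{2k})/2$,
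$a_i$ and $a_j$, so two branches with the same $q_l$ have different $w_l$.

On a branch of $D_\alpha$, the quotient $R_j/\partial_yQ_\psi$ is either zero or of
the form $u^2x^s/(D_\beta\,\partial_yD_\alpha)$. The orders of growth in $u$ of
$(x,\partial_yD_\alpha,D_\beta)$ are $(1,1,d_{\alpha\beta})$ on a conic, $(0,0,2)$
on an $x$-line and $(2,0,2d_{\alpha\beta})$ on a $y$-line. Hence the quotient is
bounded. Lagrange interpolation in $y$ now gives
$$
Q_{\psi,c}=Q_\psi\Big(1+\sum_{l=1}^n\frac{g_l}{y-y_l}\Big),
$$
with $g_l$ holomorphic at $u=\infty$. For $q$ among the $q_l$, substitute $y=q+w$
and divide by $\prod_{q_l\ne q}(y-y_l)$. The result is holomorphic in $1/u$, $w$
and $p$. At $u=\infty$ it is a monic polynomial in $w$, whose degree is the
multiplicity of $q$.

We call $p$ \emph{regular} if all these polynomials have simple roots and the
affine curve $Q_{\psi,c}=0$ is smooth. Adding $n$ points over $u=\infty$ then gives
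a smooth compact curve $C_p$. At the added points $1/u$ is a local coordinate, and
$y-q_l$ is holomorphic in $1/u$ and $p$. The regular points form a Zariski open set
$\B^{reg}$, over which the $C_p$ form a smooth projective family.

Let $p$ be close to a point $(\psi,0)$ with admissible $\psi$. The polynomial
$Q_p$ has one critical point near $z_j$; denote the critical value by $\tau_j(p)$.
For fixed $\psi$,
\begin{equation}\label{tau}
\tau_j=Q_{\psi,c}(z_j)+O(|c|^2).
\end{equation}
So $(\tau,\psi)$ are local coordinates on $\B$, and $p$ is regular exactly when
$\tau_1\cdots\tau_N\ne0$.

\begin{lem}\label{SPEC}
Let $\Or$ be admissible. At each point of $\Psi^{-1}(\Or)$ we have $Q=Q_{\psi,c}$
for a unique $c\in\R^N$. The pair $(\psi,c)$ is regular on an open subset of full
measure of $\Psi^{-1}(\Or)$.
\end{lem}

\noindent{\it Proof.}
For real $u$ the matrix $U=\exp(\ii[\Pi,\Phi]/u)$ is unitary, and \eqref{blocks}
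gives
\begin{equation}\label{conj}
UL(u)U^{-1}=u^2\Pi+\ii u\,\Pi\Phi\Pi+O(1),\qquad u\to\infty .
\end{equation}
So the eigenvalues of $L(u)$ are $q_l+O(1)$, and $Q/\partial_yQ_\psi$ is bounded on
each branch $y_l$. There is a unique $c$ for which $R=Q-Q_{\psi,c}$ vanishes at all
nodes. It is real and depends analytically on $Q$ and $\psi$. As $R$ is divisible
by $u^2$, the form $R\,du/(u^2\partial_yQ_\psi)$ has no poles on the compactified
components $D_\alpha$. These are rational, so the form vanishes and $Q_\psi$
divides $R$. Since $\deg_yR<n$, we get $R=0$.

The analytic manifold $\Psi^{-1}(\Or)$ is connected, so it remains to find one
regular point. Take $X=X_0$, $\Psi=e^{\epsilon K}\Psi_0e^{-\epsilon K}$ and
$Z=\epsilon Z_1$, where $K\in so(r)$ has zero diagonal blocks. Then
$L=L_0+\epsilon L_1+O(\epsilon^2)$, where $L_0$ is block diagonal and $L_1$ has
zero diagonal blocks. Hence $c=O(\epsilon^2)$. At a node $z_j=(u,y)$ the kernel of
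$y-L_0(u)$ is spanned by unit vectors $e,e'$ from two different blocks. By
\eqref{tau},
$$
\tau_j=\mathrm{const}\cdot\epsilon^2\,|e^*L_1(u)e'|^2+O(\epsilon^3),
\qquad\mathrm{const}\ne0 .
$$
The linear function $(K,Z_1)\mapsto e^*L_1e'$ is not zero. If one of the two
components is a $y$-line, this is clear, because $Z_1$ is arbitrary. Otherwise take
$Z_1=0$. Then $L_1=[K,L_0-A]$, so $e^*L_1e'=e^*[A,K]e'$, and the relevant block of
$[A,K]$ is an arbitrary real matrix. Thus all $\tau_j$ are non-zero for generic
$(K,Z_1)$ and small $\epsilon\ne0$.
\hfill$\Box$

\medskip

By \eqref{HF}, with $\langle\Psi,\Psi\rangle=\sum\psi_k^2$, the Hamiltonian becomes
a polynomial on $\B$ which is affine in $c$. Evaluating it at $X=X_0$,
$\Psi=\Psi_0$, $Z=0$ gives
\begin{equation}\label{centre}
H(\psi,0)=\frac12\sum_{i\le r}b_i+\frac12\sum_{k\le m}\kappa_k\psi_k^2,\qquad
\kappa_k=\kappa+\frac{b_{2k}-b_{2k-1}}{a_{2k}-a_{2k-1}} .
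\end{equation}
Here $\kappa_k>0$, because the kinetic energy is positive definite.

\section{Periods and Action Variables}

\paragraph{The periods.}
For regular $p$ let $V_p\subset H_1(C_p,\mathbb Q)$ be the $(-1)$-eigenspace of
$\sigma$. The intersection form makes it a symplectic space. Near $(\psi,0)$ the
curve $C_p$ consists of $n-m$ spheres joined by $2N$ necks, and $C_p/\sigma$
consists of $n-m$ spheres joined by $N$ necks. Their first Betti numbers differ by
$2N$. Since $\B^{reg}$ is connected, $\dim V_p=2N$ for all regular $p$.

For $\xi\in T_p\B$ consider the $\sigma$-odd differentials
$$
\theta=y\,\frac{du}{u^2},\qquad
\omega_\xi=(\partial_\xi y)\frac{du}{u^2}
=-\frac{\partial_\xi Q_p}{u^2}\,\frac{du}{\partial_yQ_p},
$$
where $\partial_\xi y$ is taken at fixed $u$. Then
$\partial_\xi\oint_\gamma\theta=\oint_\gamma\omega_\xi$. The only residues of
$\theta$ are $\mp\psi_k$, at the points with $q_l=u^2\pm\psi_ku$. The form
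$\omega_\xi$ has at most simple poles there, with residues $\mp d\psi_k(\xi)$, and
no other poles.

If $\omega_\xi=0$, then $d\psi(\xi)=0$, and $\partial_\xi Q_p=0$ because
$\deg_y\partial_\xi Q_p<n$. Hence $\xi=0$. It follows that $p\mapsto Q_p$ is an
immersion. By counting dimensions, it also follows that the $\omega_\xi$ with
$d\psi(\xi)=0$ are all the odd holomorphic differentials on $C_p$.

Let $\Lambda\subset V_p$ be a Lagrangian subspace. Represent a basis of $\Lambda$ by
rational cycles $\gamma_1,\dots,\gamma_N$ that avoid the poles of $\theta$, and put
$$
J_j=\frac1{2\pi\ii}\oint_{\gamma_j}\theta .
$$
By Riemann's bilinear inequality, an odd holomorphic differential with zero periods
over $\Lambda$ is zero. So \emph{$(J,\psi)$ are local coordinates at every regular
point}. Another choice of cycles for the same $\Lambda$ changes them by an affine
transformation.

If $p$ is real, then $\rho(u,y)=(\bar u,\bar y)$ acts on $V_p$ and reverses the
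intersection form. So its $(-1)$-eigenspace $\Lambda_0\subset V_p$ is Lagrangian. In
the rest of this section the functions $J_j$ are those of $\Lambda_0$.

\paragraph{Closed trajectories.}
Let $L(t,u)$ be a solution of $\dot L=[M,L]$ whose spectral curve is $C_p$, with
$p$ real and regular. Define $Y(t,u)$ by $\dot Y=MY$, $Y(0,u)={\bf I}_n$. This
matrix is holomorphic and invertible for $u\ne0$, including $u=\infty$.

\begin{prop}\label{CLOSED}
Suppose that $L(1,u)=L(0,u)$. In case {\rm(II)} suppose also that $Y(1,\infty)$ is
the identity on the image of $\Pi\Phi\Pi$. Then $\pi^{-1}dF_\phi(p)$ is a rational
linear combination of the $dJ_j$ and $d\psi_k$.
\end{prop}

\noindent{\it Proof.}
On $\B$ we have $F_\phi=\frac12\sum\Res\phi(u,y)\,du/u$, the sum being over the $n$
points of $C_p$ above $u=0$. With $\mu=u\,\partial\phi/\partial y$, this gives
\begin{equation}\label{dF}
dF_\phi(\xi)=\frac12\sum_{u=0}\Res\mu\,\omega_\xi .
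\end{equation}

Since $L(t)=Y(t)L(0)Y(t)^{-1}$, the matrix $Y(1,u)$ commutes with $L(0,u)$. Its
eigenvalue on the eigenline of $L(0,u)$ is a function $f$ on $C_p\setminus\{u=0\}$.
Both $f$ and $1/f$ are locally bounded, so $f$ is holomorphic and has no zeros.

Next, $Y_+=Y\exp(\ii tu\,G|_{t=0})$ satisfies $\dot Y_+=(M+\ii uG)Y_+$. So $Y_+$ is
holomorphic and invertible at $u=0$, and $\log f=-\ii\mu+(\text{holomorphic})$
there. Thus $d\log f$ is a meromorphic differential without residues, with periods
in $2\pi\ii\mathbb Z$.

In case (I) the forms $\omega_\xi$ have no poles. In case (II), \eqref{conj} shows
that near a pole the unit eigenvectors of $L$ approach the image of $\Pi\Phi\Pi$.
Hence $f=1$ at the poles.

Cut $C_p$ along a canonical system of cycles and integrate $\log f\cdot\omega_\xi$
over the boundary. The jumps of $\log f$ across the cuts and its values at the
poles of $\omega_\xi$ lie in $2\pi\ii\mathbb Z$. The residue theorem therefore gives
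an integral cycle $\gamma$ on the punctured curve, independent of $\xi$, with
$\sum_{u=0}\Res(-\ii\mu\,\omega_\xi)=\oint_\gamma\omega_\xi$. By \eqref{dF},
$$
dF_\phi(\xi)=\frac\ii2\oint_\gamma\omega_\xi .
$$
We may replace $\gamma$ by $\frac12(\gamma-\sigma\gamma)$. For real $\xi$ the left
side is real and $\rho^*\omega_\xi=\overline{\omega_\xi}$. So all odd holomorphic
differentials have zero period over $\gamma+\rho\gamma$, and the class of $\gamma$
lies in $\Lambda_0$. Hence $\frac1{2\pi\ii}\oint_\gamma\theta$ is a rational
combination of the $J_j$ and $\psi_k$.
\hfill$\Box$

\medskip

Let $\mathcal M\subset T^*V_{n,r}$ be the set where $\psi$ is an admissible point of
the principal stratum and $(\psi,c)$ is regular. The map $\Psi$ is a submersion,
because the $SO(r)$-action is free. So $\mathcal M$ is open and has full measure, by
Lemmas \ref{ADM} and \ref{SPEC}.

\begin{prop}\label{ACTIONS}
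\begin{description}
\item{\rm(i)} If $\Or$ is admissible, then $c_1,\dots,c_N$ are independent commuting
functions on the regular part of $\mathcal U_\Or$. The action variables of every
Liouville torus in this part are affinely equivalent to $J$.
\item{\rm(ii)} The map $(\psi,c)$ is a submersion on $\mathcal M$. The components of
the level sets of $(Q,\Psi)$ in $\mathcal M$ are isotropic tori of dimension
$\delta$, and their action variables are affinely equivalent to $(J,\psi)$.
\end{description}
\end{prop}

\noindent{\it Proof.}
Use the family (I) for (i) and the family (II) for (ii). Since $p\mapsto Q_p$ is an
immersion, the coordinates on $\B$ are locally functions of the $F_\phi$. So they
commute, and every real covector at $p$ is $dF_\phi(p)$ for some $\phi$.

Proposition \ref{CLOSED} applies to every $1$-periodic trajectory of $F_\phi$.
Indeed, $L$ is a function on $\mathcal U_\Or$, and in case (ii) we have
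$Y(1,\infty)X=X$ by \eqref{lax}. If the Hamiltonian field of $F_\phi$ vanishes at a
point, the proposition applies to all real multiples of $F_\phi$, which forces
$dF_\phi(p)=0$. Thus the coordinates on $\B$ are independent as functions on the
phase space.

In case (ii) a level set of $\Psi$ has dimension $2N+m$, and $c$ is a submersion on
it by (i). So the level sets of $(c,\Psi)$ have dimension $N+m=\delta$, and
Nekhoroshev's theorem applies with $(\psi,c)$ as the central functions.

Finally, let $I$ be an action variable. The flow of $2\pi I$ is $1$-periodic, so the
coefficients of $dI$ in the basis $dJ_j,d\psi_k$ are rational at each point. They
are continuous, hence locally constant.
\hfill$\Box$

\section{Monodromy and Non-degeneracy}

The next statement concerns only the curves. It holds for every Lagrangian
subspace, so we never have to enumerate the real families of tori.

\begin{thm}\label{ALG}
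Let $\B$ be of type {\rm(I)} or {\rm(II)}. Suppose that $\partial H/\partial c\ne0$
at a point $p_0=(\psi^0,0)\in\B$ with admissible $\psi^0$. Then for every
$p\in\B^{reg}$ and every Lagrangian subspace $\Lambda\subset V_p$, neither of the
determinants \eqref{dets}, computed in the coordinates $(J,\psi)$, vanishes
identically near $p$.
\end{thm}

\noindent{\it Proof.}
The coordinates $(J,\psi)$ and both determinants continue analytically along any
path in the connected manifold $\B^{reg}$, with $\Lambda$ transported along the
path. It suffices to find a continuation for which both are non-zero at some
point. By Lemmas \ref{LOCAL} and \ref{MOVE} below, there are holomorphic
coordinates $(t,\psi)$ near $p_0$, with $\{t=0\}=\{c=0\}$, in which a suitable
continuation is affinely equivalent to
\begin{equation}\label{logs}
J_j=t_j\log t_j+h_j(t,\psi),\qquad
\mathrm{Re}\,\frac{\partial h_j}{\partial t_k}(p_0)=\pm\log\chi_{jk}\quad(j\ne k).
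\end{equation}
Here the $h_j$ are holomorphic at $p_0$. The vector
$\nu=\frac{\partial H}{\partial t}(p_0)$ is non-zero, say $\nu_1\ne0$. We approach
$p_0$ along the path
$$
\psi=\psi^0,\qquad t_j=e^{-s\ell_j},\qquad s\to+\infty,
$$
where the constants $\ell_j$ satisfy $0<\ell_1<\ell_j$ for $j>1$.

We first estimate the frequencies $\Omega_j=\partial H/\partial J_j$. The chain rule
gives
$$
\frac{\partial H}{\partial t_j}=\Omega_j(\log t_j+1)
+\sum_k\Omega_k\frac{\partial h_k}{\partial t_j}.
$$
Put $K_{jk}=\delta_{jk}+\frac{\partial h_k}{\partial t_j}(p_0)$. Up to an
exponentially small error, $\Omega=(K-s\diag\ell)^{-1}\nu$, that is,
$$
\Omega_j=-\sum_{d\ge0}s^{-d-1}\sum_{j=j_0,j_1,\dots,j_d}
\frac{K_{j_0j_1}\cdots K_{j_{d-1}j_d}\,\nu_{j_d}}{\ell_{j_0}\cdots\ell_{j_d}} .
$$
Let $d(j)$ be the least $d$ for which some numerator is non-zero. It is finite by
(A2), since \eqref{logs} shows that $K_{jk}\ne0$ for adjacent $j,k$. On a chain that
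realizes this minimum we have $d(j_i)=d(j)-i$. So such a chain is determined by its
set of indices, and different chains give different monomials in the $1/\ell_k$.
The coefficient of $s^{-d(j)-1}$ is therefore a non-zero polynomial in the
$1/\ell_k$. For generic $\ell$ we obtain
$$
\Omega_j\sim\mathrm{const}_j\cdot s^{-d(j)-1},\qquad \mathrm{const}_j\ne0,
\qquad j=1,\dots,N .
$$
In particular $\Omega_j\to0$. The complex numbers
$\varepsilon_j=\sqrt{-t_j/\Omega_j}$ also tend to $0$, and
$\varepsilon_j/\varepsilon_1\to0$ for $j>1$.

Now regard the Hessian of $H$ with respect to $(J,\psi)$ as a quadratic form. In the
coordinates $(t,\psi)$ it equals
$$
d^2H-\sum_j\Omega_j\,d^2J_j
=d^2H-\sum_j\Omega_j\,d^2h_j-\sum_j\frac{\Omega_j}{t_j}\,dt_j^2 ,
$$
where $d^2H$ and $d^2h_j$ are bounded. By \eqref{centre}, its matrix in the basis
$\varepsilon_j\partial/\partial t_j$, $\partial/\partial\psi_k$ tends to
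$$
\diag(1,\dots,1,\kappa_1,\dots,\kappa_m),
$$
with the $\kappa_k$ absent in case (I). So the first determinant is non-zero for
large $s$.

In case (II) with $m\ge1$, the components of $dH$ in this basis tend to
$(0,\dots,0,\kappa_1\psi^0_1,\dots,\kappa_m\psi^0_m)$. The bordered determinant then
tends to $-\kappa_1\cdots\kappa_m\sum\kappa_k(\psi_k^0)^2\ne0$. In the remaining
cases the components of $dH/\varepsilon_1$ tend to $(\nu_1,0,\dots,0)$, and the
bordered determinant divided by $\varepsilon_1^2$ tends to $-\nu_1^2\ne0$.
\hfill$\Box$

\begin{lem}\label{LOCAL}
Near $p_0$ there are holomorphic coordinates $(t,\psi)$ such that
$\{t=0\}=\{c=0\}$ and the regular points are those with $t_1\cdots t_N\ne0$. At
these points $V_p$ contains a Lagrangian subspace $W$, with a basis
$v_1,\dots,v_N$, that has the following properties.
\begin{description}
\item{\rm(i)} The monodromy around $t_j=0$ is
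$T_j\gamma=\gamma\pm\frac12(\gamma\cdot v_j)v_j$.
\item{\rm(ii)} If $\Lambda\cap W=0$, then the functions $J_j$ of $\Lambda$ can be
chosen, up to a constant factor, in the form \eqref{logs}.
\end{description}
\end{lem}

\noindent{\it Proof.}
Let $\mathfrak a_j$ be the vanishing cycle at $z_j$, obtained from a small circle
around $z_j$ on one of its two components. The function
$$
t_j=\frac1{2\pi\ii}\oint_{\mathfrak a_j}\theta
$$
is holomorphic near $p_0$ and vanishes when $\tau_j=0$. At $p_0$ we have
$dt_j(\xi)=\Res_{z_j}\omega_\xi$, which is a non-zero multiple of
$\partial_\xi Q_p(z_j)=d\tau_j(\xi)$. So $t_j/\tau_j$ is holomorphic and non-zero,
and $(t,\psi)$ are coordinates as required.

Put $v_j=\mathfrak a_j-\sigma\mathfrak a_j$, and let $W$ be their span. On the nodal
curve, let $\mathfrak b_j$ be a path from $\sigma z_j$ to $z_j$ along one component
and back along the other, avoiding the other nodes and the poles of $\theta$. It
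deforms to a cycle on $C_p$ through two necks. We have $v_j\cdot v_k=0$ and
$\mathfrak b_j\cdot v_k=\pm2\delta_{jk}$. So $W$ is Lagrangian, and the odd parts
$\mathfrak b_j^-$ of the $\mathfrak b_j$ complete the $v_j$ to a basis of $V_p$.

The monodromy around $t_j=0$ is the product of the Dehn twists along
$\mathfrak a_j$ and $\sigma\mathfrak a_j$, and the Picard--Lefschetz formula gives
(i). This monodromy fixes $\mathfrak b_k$ for $k\ne j$. For a suitable orientation
of $\mathfrak b_j$ it adds $v_j$ to $\mathfrak b_j$, and
$\oint_{v_j}\theta=4\pi\ii t_j$. Hence
$$
h_j=\frac12\oint_{\mathfrak b_j}\theta-t_j\log t_j
$$
is single-valued. It is bounded, because $\theta$ is a holomorphic form on $\C^2$
near the nodes. So it is holomorphic at $p_0$.

On the hypersurface $t_j=0$ the $j$-th pair of nodes persists, and $2h_j$ is the
integral of $\theta$ along the closed path through them. Differentiating along this
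hypersurface, we get for $k\ne j$
$$
\frac{\partial h_j}{\partial t_k}(p_0)
=\frac12\int_{\mathfrak b_j}\omega_{\partial/\partial t_k},
$$
the integral being taken on the nodal curve. There the form
$\omega_{\partial/\partial t_k}$ has simple poles with residues $\pm1$ at $z_k$ and
$\sigma z_k$, and no other poles. So it equals
$$
\pm\,d\log\frac{\zeta-\zeta(z_k)}{\zeta+\zeta(z_k)}
$$
on the two components through $z_k$, with opposite signs, and it vanishes on the
others. The integral of this logarithmic form from $-\zeta(z_j)$ to $\zeta(z_j)$
has real part
$\pm2\log\big|\frac{\zeta(z_j)-\zeta(z_k)}{\zeta(z_j)+\zeta(z_k)}\big|$. If the two
nodes share both components, then the sign of the form and the direction of
$\mathfrak b_j$ are both reversed on the second one, so the contributions add. This
gives the real part in \eqref{logs}.

Finally, a subspace $\Lambda$ transversal to $W$ has a basis
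$\mathfrak b_j^-+\sum_kn_{jk}v_k$ with rational $n_{jk}$. Passing to this basis adds
$2\pi\ii\sum_kn_{jk}t_k$ to $h_j$, which does not change the real parts.
\hfill$\Box$

\begin{lem}\label{MOVE}
Let $p$ be a regular point near $p_0$, and let $\Gamma$ be the image of
$\pi_1(\B^{reg},p)$ in $Sp(V_p)$. For every Lagrangian $\Lambda\subset V_p$ there is
$g\in\Gamma$ with $g\Lambda\cap W=0$.
\end{lem}

\noindent{\it Proof.}
For a smooth projective family over a smooth connected quasi-projective base, the
monodromy representation on the rational cohomology of a fibre is semisimple
(Deligne \cite[Th\'eor\`eme 4.2.6]{De}). So the span $V'$ of $\Gamma W$ has a
$\Gamma$-invariant complement $V''$ in $V_p$. For $\gamma\in V''$ we have
$T_j\gamma-\gamma\in V'\cap V''=0$, so $\gamma\cdot v_j=0$ for all $j$. Thus
$V''\subset W^\perp=W\subset V'$, and $V'=V_p$.

Suppose that $0\ne w\in\Lambda\cap W$. Since $V'=V_p$, there is $v=gv_j$, with
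$g\in\Gamma$, such that $v\cdot w\ne0$. Put $T=gT_jg^{-1}$. If $\gamma\in\Lambda$
and $T\gamma\in W$, then
$$
0=T\gamma\cdot w=\pm\tfrac12(\gamma\cdot v)(v\cdot w),
$$
because $W$ and $\Lambda$ are Lagrangian. So $\gamma\cdot v=0$ and $T\gamma=\gamma$.
Hence $T\Lambda\cap W\subset\Lambda\cap W\cap v^\perp$, and this space does not
contain $w$. After at most $N$ such steps the intersection is zero.
\hfill$\Box$

\medskip

\noindent{\it Proof of Theorem \ref{MAIN}.}
The principal stratum contains an admissible orbit $\Or$ such that $H$ is not
constant on $\Psi^{-1}(\Or)$. For $r<n$ any admissible orbit will do, since $H$ is
unbounded in $Z$. For $r=n$ the operator $\mathbb A$ is not scalar, so $H$ takes
different values on two of the mutually conjugate matrices $\Phi=E_i\wedge E_j$. It
is then non-constant on all nearby orbits, and Lemma \ref{ADM} provides a suitable
one.

As $H$ is affine in $c$, Lemma \ref{SPEC} shows that $\partial H/\partial c\ne0$ at
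the corresponding point $(\psi^0,0)$. So Theorem \ref{ALG} applies to the family
(II). Take $\Lambda=\Lambda_0$ and use Proposition \ref{ACTIONS}(ii). Near
\emph{every} torus of $\mathcal M$, the determinants \eqref{dets} are analytic
functions of $(\psi,c)$ that do not vanish identically. Since $(\psi,c)$ is a
submersion, their zeros form a closed null subset of $\mathcal M$. On its
complement the frequency map $I\mapsto H_I$ is a local diffeomorphism. So the
frequencies are rationally independent almost everywhere, and by Kronecker's
theorem the corresponding trajectories are dense in their tori.
\hfill$\Box$

\begin{remark}{\rm
For a Neumann system, all points $X=X_0$, $Z=0$, $\Psi\in\Or$ minimize $H$ on
$\mathcal U_\Or$. If $r\ge3$ and $\Or\ne0$, this minimum is not isolated, and some
normal frequencies vanish. This is why the proof needs condition (A2).
}\end{remark}

\section{Reductions, Geodesic Flows and Perturbations}

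\paragraph{The reduced systems.}
The same proof, with the family (I) and Proposition \ref{ACTIONS}(i), gives

\begin{thm}\label{REDUCED}
Let $\Or$ be admissible, and let $H$ be non-constant on $\mathcal U_\Or$, which is
automatic for $r<n$. Then an open subset of full measure of $\mathcal U_\Or$ is
filled with non-degenerate Liouville tori of dimension $r(n-r)+\frac12\dim\Or$.
\end{thm}

By Lemma \ref{ADM}, for $r<n$ this applies to almost every orbit of each stratum.
It always applies to $\Or=0$, that is, to the Neumann system on the oriented
Grassmannian $G_{n,r}$ of \cite[Theorem 7.1]{FJ}. For $r=2$ and $n\ge4$ it applies
to the magnetic Neumann flows on $G_{n,2}$ with any charge.

\paragraph{The free rigid body.}
Let $r=n\ge3$, $\kappa=0$ and $A=B^2$, where the $b_i$ are positive and distinct.
Then $(\mathbb A\Phi)_{ij}=\Phi_{ij}/(b_i+b_j)$, and \eqref{H} is, up to a constant,
the energy of the free $n$-dimensional rigid body \cite{Ma}. The reduced spaces are
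the adjoint orbits in $so(n)$. On the principal stratum $\partial H/\partial c$ is a
polynomial in $\psi$, and we have seen that it is not identically zero. Theorems
\ref{MAIN} and \ref{REDUCED} therefore yield

\begin{cor}
Almost every motion of a free $n$-dimensional rigid body with distinct $b_i$ is
dense in a non-degenerate torus of dimension $[n^2/4]$ in $T^*SO(n)$. On almost
every adjoint orbit, almost all Liouville tori of its Euler equations are
non-degenerate.
\end{cor}

\paragraph{Manakov metrics.}
For $n\ge2r$, the geodesic flow on $V_{n,r}$ with the Hamiltonian
$\frac12\langle\mathbb A\Phi,\Phi\rangle$ has invariant tori of dimension $r(n-r)$
\cite[Theorem 4.2]{FJ}. This number is exact as well.

\begin{thm}
Let $n\ge2r$, and let $\mathbb A$ be positive definite and not scalar. Then almost
every trajectory of this geodesic flow is dense in a non-degenerate torus of
dimension $r(n-r)$.
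\end{thm}

\noindent{\it Proof.}
We apply Sections 3--5 to the matrix $A+\ii u\Phi+u^2{\bf I}_n$. This means that
$(n,r,m)$ is replaced by $(n,n,r)$ and $\kappa=0$. We use the family (II), for which
$N=r(n-r-1)$.

The numbers $\pm\ii\psi_k$ are now the non-zero eigenvalues of $\Phi$. At $X=X_0$,
$\Psi=0$ the $\psi_k$ are the singular values of $Z$. So they are distinct and
functionally independent almost everywhere. By Lemmas \ref{ADM} and \ref{SPEC} and
the equivariance of $\Phi$, at almost every point $\psi$ is admissible and
$(\psi,c)$ is regular.

The flow of $F_\phi$ is now $\dot X=M(\infty)X$, $\dot P=M(\infty)P$. On a
$1$-periodic trajectory $Y(1,\infty)$ fixes $X$ and $P$, hence the image of $\Phi$,
and Proposition \ref{CLOSED} applies. A generic $SO(n)$-orbit in $T^*V_{n,r}$ has
dimension $\dim V_{n,2r}=2N+r$, and $c$ is a submersion on its regular part by
Proposition \ref{ACTIONS}(i). The functions $(\psi,c)$ commute with all
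$SO(n)$-invariant functions. As in Proposition \ref{ACTIONS}(ii), the components of
the level sets of $c$ on these orbits are isotropic tori of dimension $N+r=r(n-r)$,
with actions affinely equivalent to $(J,\psi)$. The proof of Theorem \ref{MAIN} for
$r=n$ now applies, with the stratum of distinct $\psi_1,\dots,\psi_r$ in place of
the principal one.
\hfill$\Box$

\paragraph{Perturbations.}
We use the KAM theorem in the following form \cite{Po}. Let $H(I)$ be real-analytic,
with $\det H_{II}\ne0$ near a closed ball $D\subset\R^N$, and let $H_\epsilon$ be a
smooth family of Hamiltonians with $H_0=H$. Then the quasi-periodic Lagrangian tori
of $H_\epsilon$ cover $D\times\mathbb T^N$ up to a set whose measure tends to zero
with $\epsilon$.

\begin{cor}
Under the hypotheses of Theorem \ref{REDUCED}, let $H_\epsilon$ be a smooth family
of $SO(r)$-invariant functions on $T^*V_{n,r}$ with $H_0=H$. Let
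$\mathcal K\subset\mathcal U_\Or$ be compact. Then the measure of the set of points
of $\mathcal K$ that lie on no quasi-periodic Lagrangian torus of $H_\epsilon$ tends
to zero as $\epsilon\to0$.
\end{cor}

\noindent{\it Proof.}
By Theorem \ref{REDUCED}, finitely many action-angle domains $D\times\mathbb T^N$
as above cover $\mathcal K$ up to a set of arbitrarily small measure.
\hfill$\Box$

\medskip

For example, one may add to the Neumann Hamiltonian a small multiple of the quartic
potential of \cite{FJ, FJ3}, at any admissible value of the momentum. On the
Grassmannian any small smooth change of the metric and of the potential is allowed.

\begin{remark}{\rm
We do not claim that the determinants \eqref{dets} have no zeros. The proof does not
cover matrices $A$ with multiple eigenvalues. Nor does it cover the reduced systems
on non-admissible orbits; these form a null set and do not affect Theorem
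\ref{MAIN}.
}\end{remark}

\end{document}
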